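\documentclass[nofootinbib,notitlepage,10pt,aps,prd,onecolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}
\title{Gravitational Landau damping without a mass threshold in an expanding Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Landau damping of scalar gravitational waves on exact Friedmann solutions of Horndeski gravity, keeping the expansion and the self-gravity of the medium. For any isotropic collisionless gas, massive or massless, we obtain the short-wavelength damping rate in closed form. When the scalar sound speed is subluminal, the rate falls off only as the inverse wavenumber, and the mass threshold and exponential suppression found on Minkowski space are absent. In theories beyond Horndeski the rate grows linearly with the wavenumber and overtakes the Hubble friction, and we find the threshold for complete absorption at arbitrary coupling. Finally, we evaluate the absorption by neutrinos and by the microwave background.
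\end{abstract}
\maketitle

\section{Introduction}
\noindent A wave crossing a collisionless plasma loses energy to the particles that move with its phase velocity \cite{Landau}. Gravitational radiation can be absorbed in the same way only if it travels more slowly than some of the matter. The tensor modes of General Relativity do not \cite{Gayer,Flauger,Baym,Garg}, and a collisionless medium acts on them only through non-resonant effects, such as the damping by neutrinos at horizon entry \cite{Weinberg}. Scalar-tensor theories contain a further mode, for which the answer can be different.

Moretti, Bombacigno and Montani \cite{MBM} studied this mode in Horndeski gravity \cite{Horndeski}, on Minkowski space and with a constant scalar background. They found that a J\"uttner gas damps a scalar wave of mass $m$ provided that
\begin{equation}\label{old}
m^2<6\,\omega_0^2\,K_1(x)/K_2(x),
\end{equation}
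where $\omega_0$ is the gravitational analog of the plasma frequency and $x$ is the ratio of particle mass to temperature. The same model underlies \cite{Review,Beam}, and a similar analysis has been made for tensor modes in parity-violating theories \cite{Parity}.

In \cite{MBM} it is the medium that slows the wave. At physical wavenumber $\kappa$ the phase velocity obeys $1-v_p^2\le6\omega_0^2/\kappa^2$, so the rate carries a factor smaller than $\exp(-x\kappa/\sqrt6\,\omega_0)$. For couplings of gravitational strength, $\omega_0$ is at most of the order of the Hubble rate $H$. For $x\gtrsim1$ the effect is therefore appreciable only near the Hubble scale. There the background curvature and the metric potentials generated by the gas, both omitted, are as large as the terms retained. Massless particles do not contribute at all.

Here we solve the initial value problem on exact cosmological solutions, with all scalar perturbations included. A time-dependent scalar background has its own sound speed $c_s$, and when $c_s<1$ the resonance persists to arbitrarily short wavelengths. We obtain two results. In Horndeski theories the damping rate is of order $H^2/\kappa$ and is given by \eqref{rate}, for any isotropic distribution and with no condition like \eqref{old}. In theories beyond Horndeski \cite{GLPV} it is proportional to $\kappa$, see \eqref{rateH}, and the wave is completely absorbed when \eqref{complete} holds.

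The inverse process, Cherenkov emission by a single particle, has been studied for tensor modes \cite{Moore,Kimura} and recently for the scalar mode of Horndeski cosmologies \cite{Cherenkov}. The resonance condition and the coupling of the wave to one particle are common to the two problems, which are locally related by detailed balance, and we do not claim them as new. The linear field equations are also known, in equivalent forms \cite{BS,GLV}, and are integrated numerically by Boltzmann codes \cite{hiclass}. The kinetic mixing of the scalar with perfect fluids beyond Horndeski was analyzed in \cite{KMM}, where the mixed modes have real frequencies. Our contribution is the controlled solution of the collective problem for a self-gravitating collisionless medium.

In Section~\ref{sec1} we reduce the field equations to a closed system, valid at all wavelengths. Section~\ref{sec2} contains the damping rate for Horndeski theories, and Section~\ref{sec3} its counterpart beyond Horndeski. In Section~\ref{sec4} we work out two cosmological examples, and in Section~\ref{sec5} we discuss the limits of the analysis.

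\section{Reduction of the scalar sector}\label{sec1}
Consider a spatially flat Friedmann solution with scale factor $a(t)$, $H>0$, and scalar field $\varphi(t)$ with $\dot\varphi\neq0$. Matter is minimally coupled and has density $\rho$, pressure $P$ and enthalpy $w=\rho+P$. By isotropy, tensor and vector perturbations decouple from the scalar ones. In the gauge $\delta\varphi=0$ we write lapse, shift and spatial metric as $N=1+n$, $N^i=\partial_i\chi/a^2$ and $h_{ij}=a^2e^{2\zeta}\delta_{ij}$. To second order, the action of a Horndeski or beyond-Horndeski theory is
\begin{multline}\label{action}
S_g=\int d^4x\,\Big\{\frac{a^3M^2}{2}\Big[\delta K^i_j\delta K^j_i-\delta K^2+\alpha_KH^2n^2+4\alpha_BHn\,\delta K\\
+(1+\alpha_H)\,nR+(1+\alpha_T)\,\delta_2\big(\sqrt hR/a^3\big)\Big]+\sqrt h\,(\rho n-P)\Big\}.
\end{multline}
Here $K^i_j$ and $R$ are the extrinsic and intrinsic curvatures of the slices, $\delta_2$ selects the second-order part, and $M$ and the $\alpha$'s are functions of time. The square bracket is Eq.~(2.5) of \cite{KMM}, and the last term follows from Eqs.~(40), (41) and (50) of \cite{GLV}. Horndeski theories have $\alpha_H=0$. With $\alpha_M=d\ln M^2/d\ln a$ and $\eta=1+\alpha_H$, we define
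\begin{equation}\label{defs}
\begin{gathered}
\alpha=\alpha_K+6\alpha_B^2,\qquad Q=M^2H^2\alpha,\qquad \vartheta=H(1+\alpha_B)/\eta,\\
b_1=(1+\alpha_T)\vartheta-(1+\alpha_M)H,\qquad b_2=\vartheta-H,\\
Z=-2M^2(\dot\vartheta+\vartheta b_1)-w,\qquad c_s^2=\eta^2Z/Q .
\end{gathered}
\end{equation}
We work on a fixed interval $[t_0,t_1]$ on which the background is smooth and $M^2$, $\eta$, $Q$ and $c_s^2$ are positive.

For a mode of comoving wavenumber $k$, with $\kappa=k/a$, the term of \eqref{action} containing the square bracket becomes
\begin{equation}
a^3\Big\{\tfrac12Qn^2+M^2\big[-3(\dot\zeta-\eta\vartheta n)^2-2\kappa^2\chi(\dot\zeta-\eta\vartheta n)+\kappa^2\zeta\big((1+\alpha_T)\zeta+2\eta n\big)\big]\Big\}.
\end{equation}
Let $\delta\rho_*$, $\delta P_*$ and $\partial_ij_*$ be the perturbations of energy density, pressure and momentum density in this gauge, and let $\sigma$ be the excess of the pressure along $\vec k$ over the mean pressure. Varying the total action with respect to $\chi$, $n$ and $\zeta$ gives
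\begin{align}
&2M^2(\dot\zeta-\eta\vartheta n)=j_*,\label{u1}\\
&Qn+3\eta\vartheta j_*+2\eta M^2\kappa^2(\zeta+\vartheta\chi)=\delta\rho_*,\label{u2}\\
&2M^2\kappa^2\big[\dot\chi+(1+\alpha_M)H\chi+(1+\alpha_T)\zeta+\eta n\big]=3\sigma.\label{u3}
\end{align}
In the last line we used \eqref{u1} and momentum conservation, $a^{-3}\partial_t(a^3j_*)+wn+\delta P_*+\sigma=0$.

The medium is more easily described in Newtonian gauge, where the potentials are $\Phi=n+\dot\chi$ and $\Psi=-\zeta-H\chi$. A particle of mass $\mu$ and canonical momentum $\vec q$ has $p=q/a$, $E=\sqrt{\mu^2+p^2}$, $v=p/E$ and direction cosine $\lambda=\hat k\cdot\hat q$. Its Hamiltonian is $(1+\Phi)\sqrt{\mu^2+(1+2\Psi)p^2}$. Any $f_0(q)$ solves the background Vlasov equation, and the perturbation obeys
\begin{equation}\label{vlasov}
(\partial_t+i\kappa v\lambda)\,\delta f=ik\lambda f_0'(q)\Big(E\Phi+\frac{p^2}{E}\Psi\Big).
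\end{equation}
We allow finitely many species. For each we assume that $f_0\ge0$ is continuously differentiable for $q>0$, vanishes at infinity, and satisfies
\begin{equation}\label{hyp}
\int_0^\infty dq\;qE^3|f_0'(q)|<\infty .
\end{equation}
This includes the J\"uttner, Fermi--Dirac and Planck distributions. The relevant moments, summed over species, are
\begin{equation}\label{moments}
\big(\varrho,\ \Sigma,\ \Pi,\ i\kappa j\big)=\sum\int d^3p\,\Big(E,\ \frac{p^2}{E},\ \frac{p^2\lambda^2}{E},\ p\lambda\Big)\delta f .
\end{equation}
With $\tilde w=-\dot P/H$, equation \eqref{vlasov} implies
\begin{equation}\label{cons}
a^{-3}\partial_t(a^3\varrho)=\kappa^2j-H\Sigma,\qquad a^{-3}\partial_t(a^3j)=-\Pi-w\Phi-\tilde w\Psi .
\end{equation}
The Newtonian-gauge density perturbation is $\delta\rho=\varrho+3w\Psi$. A barotropic fluid of sound speed $c_f$ also satisfies \eqref{cons}, with $\varrho=\delta\rho-3w\Psi$, $\Sigma=3\Pi=3c_f^2\varrho$ and $\tilde w=3c_f^2w$, so such fluids can be included in the sums.

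The two gauges are related by $\delta\rho_*=\delta\rho+3Hw\chi$ and $j_*=j+w\chi$, while $\sigma=\Pi-\Sigma/3$. We replace $\zeta$ by $u=-\zeta-\vartheta\chi$, which is the de-mixed potential $\Psi_E$ of \cite{GLPV}, and set
\begin{equation}\label{rdef}
r=(1+\alpha_T)u+\frac{3\Pi-\Sigma}{2M^2\kappa^2}.
\end{equation}
Then \eqref{u1}--\eqref{u3} become
\begin{align}
&Qn=(2\eta M^2\kappa^2+3w)u+\varrho-3\eta\vartheta j-3\alpha_H\vartheta w\chi,\label{e1}\\
&\dot\chi=-\eta n+b_1\chi+r,\label{e2}\\
&2M^2(\dot u+\vartheta r)=Z\chi-j,\label{e3}
\end{align}
and the potentials acting on the particles are
\begin{equation}\label{pot}
\Phi=b_1\chi+r-\alpha_Hn,\qquad \Psi=b_2\chi+u .
\end{equation}
Together with the matter equations, this system is closed and involves no approximation other than linearization.

\section{Derivation of the damping rate}\label{sec2}
We now set $\alpha_H=0$. Then $b_2=H\alpha_B$ and $b_1=H\xi$, where
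\begin{equation}
\xi=\alpha_B(1+\alpha_T)+\alpha_T-\alpha_M .
\end{equation}
We make two non-degeneracy assumptions. Every fluid has $c_f>0$ and $c_f\neq c_s$ on $[t_0,t_1]$. If a massless gas is present, then $\xi+\alpha_B=0$ at almost every time at which $c_s=1$, as happens in $f(R)$ and Brans--Dicke theories. We study the limit $k\to\infty$ on a fixed background. In the estimates, $k$ is measured in units of $aH$ at $t_0$, and $C$ denotes constants independent of $k$.

We first need an evolution equation for $n$. From \eqref{e3},
\begin{equation}
a^{-3}\partial_t(2a^3M^2\kappa^2u)=\kappa^2(Z\chi-j)-2M^2\kappa^2b_1u-\vartheta(3\Pi-\Sigma).
\end{equation}
We apply $a^{-3}\partial_t\,a^3$ to \eqref{e1} and use this identity, \eqref{cons} and $a^{-3}\partial_t(a^3w)=-H\tilde w$. The terms in $\kappa^2j$ and $\Pi$ cancel. Eliminating $\kappa^2u$ with \eqref{e1} and $\dot u$ with \eqref{e3}, we find the exact equation
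\begin{equation}\label{e4}
a^{-3}\partial_t(a^3Qn)=Z\kappa^2\chi-b_1Qn+\mathcal S+3(b_1w+b_2\tilde w)(u+\vartheta\chi)+\frac{3Z}{2M^2}(j+w\chi),
\end{equation}
where $\mathcal S=b_1\varrho+b_2\Sigma$. Each gas contributes $\int d^3p\,g\,\delta f$ to $\mathcal S$, with
\begin{equation}
g=HW/E,\qquad W=\xi E^2+\alpha_Bp^2 .
\end{equation}

Let $\omega=c_s\kappa$ and $\Lambda=a\sqrt{Qc_s}$. The amplitudes of the two travelling waves, with the adiabatic redshift factored out, are
\begin{equation}
A_\pm=\frac\Lambda2\Big(\chi\mp\frac{in}{\omega}\Big).
\end{equation}
At $t_0$ we take $A_+=1$, $A_-=0$ and $\delta f=0$, with $\varrho=j=0$ for the fluids. The constraint \eqref{e1} then fixes $u(t_0)$.

Write $|A|=|A_+|+|A_-|$, and let $\mathcal M$ be the sum of $|\varrho|+|\Sigma|+|\Pi|+\kappa|j|$ over all matter components. By \eqref{e1},
\[
u=\frac{Qn}{2M^2\kappa^2}+O\big(k^{-2}(|A|+\mathcal M)\big).
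\]
Hence \eqref{e2} and \eqref{e4} give
\begin{equation}\label{amp}
\dot A_\pm=\mp i\omega A_\pm+d_0A_\mp\mp\frac ik\big(d_1A_\pm+d_2A_\mp\big)\mp\frac{ia^3}{2k\Lambda}\mathcal S+O\Big(\frac{|A|+\mathcal M}{k^2}\Big),
\end{equation}
with the real, $k$-independent coefficients
\begin{equation}
d_0=b_1+\frac{\dot\Lambda}{\Lambda},\qquad
d_{1,2}=\frac{3a^3}{2\Lambda^2}\Big[\vartheta(b_1w+b_2\tilde w)+\frac{Zw}{2M^2}\Big]\mp\frac{(1+\alpha_T)\Lambda^2}{4aM^2}.
\end{equation}
These coefficients contain the mass of the scalar and the curvature of the background. Since they are real, they drop out of the balance of wave action:
\begin{equation}\label{balance}
\frac{d}{dt}\big(|A_+|^2-|A_-|^2\big)=\frac{a^3}{k}\,\mathrm{Im}(\bar\chi\mathcal S)+O\Big(\frac{|A|(|A|+\mathcal M)}{k^2}\Big).
\end{equation}

To use \eqref{balance} we must bound the response of the medium. Let $\ell(t)=\int_{t_0}^tv\,dt'/a$ be the comoving distance covered by a particle, and let $\ell_s$ and $\ell_f$ be the same integrals with $c_s$ and $c_f$ in place of $v$. The solution of \eqref{vlasov} is
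\begin{equation}\label{duhamel}
\delta f(t)=ik\lambda f_0'\int_{t_0}^tdt'\,e^{-ik\lambda[\ell(t)-\ell(t')]}\Big(E\Phi+\frac{p^2}{E}\Psi\Big)(t').
\end{equation}
Each weight in \eqref{moments} is a power of $\lambda$ times a factor bounded by $E$. An integration by parts in $\lambda$ bounds the angular integral by
\[
\frac{C}{1+k[\ell(t)-\ell(t')]}\le\frac{C}{v\,[1+k(t-t')]}.
\]
The values of $E$, and those of $v$, at different times are comparable uniformly in $q$. The remaining momentum integral is therefore \eqref{hyp}, and the time integral gives
\begin{equation}\label{bound}
\mathcal M_{\rm gas}(t)\le C\ln k\,\sup_{t'\le t}\big(|\Phi|+|\Psi|\big).
\end{equation}

For a fluid we subtract the forced oscillation. In terms of its own $\varrho$, $j$ and $w$, let
\[
\Delta=\frac{w(b_1+3c_f^2b_2)}{c_s^2-c_f^2},\qquad Y_\pm=c_f(\varrho-\Delta\chi)\pm i\Big(\kappa j+\frac{\Delta n}{\kappa}\Big).
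\]
Equations \eqref{cons}, \eqref{e2}, \eqref{pot} and \eqref{e4} yield
\begin{equation}\label{fluid}
\dot Y_\pm=\mp ic_f\kappa Y_\pm+O\big(|A|+|Y|+\mathcal M/k\big).
\end{equation}

By \eqref{pot}, $|\Phi|+|\Psi|\le C(|A|+k^{-2}\mathcal M)$. For large $k$, \eqref{bound} then gives $\sup\mathcal M\le C\ln k\,\sup(|A|+|Y|)$. The terms of order $k$ in \eqref{amp} and \eqref{fluid} only rotate phases, so Gronwall's inequality implies
\begin{equation}
A_\pm=O(1),\qquad Y_\pm=O(1),\qquad \mathcal M=O(\ln k).
\end{equation}
The functions $B_\pm=e^{\pm ik\ell_s}A_\pm$ consequently satisfy $\dot B_\pm=d_0e^{\pm2ik\ell_s}B_\mp+O(k^{-1}\ln k)$. Integrating the first term by parts shows that $B_+-1$ and $B_-$ are $O(k^{-1}\ln k)$. Therefore
\begin{equation}\label{lead}
(\chi,\Phi,\Psi)=(1,b_1,b_2)\,\frac{e^{-ik\ell_s}}{\Lambda}+O(k^{-1}\ln k).
\end{equation}

We can now integrate \eqref{balance}. A fluid enters $\mathcal S$ through a real multiple of $\varrho=\Delta\chi+(Y_++Y_-)/(2c_f)$. The first term does not contribute to $\mathrm{Im}(\bar\chi\mathcal S)$. The second contributes $O(k^{-2}\ln k)$ after an integration by parts, because $e^{\pm ik\ell_f}Y_\pm$ has a bounded derivative and $c_f\ne c_s$.

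For the gases we insert \eqref{lead} in \eqref{balance} and \eqref{duhamel}, which by \eqref{bound} produces an error $O(k^{-2}\ln^2k)$. In terms of
\begin{equation}
\Xi(q,\lambda,t)=\int_{t_0}^tdt'\,\frac{g}{\Lambda}\,e^{ik(\lambda\ell-\ell_s)},
\end{equation}
the leading part of $a^3\bar\chi\mathcal S$ is $ik\sum\int d^3q\,\lambda f_0'\,\Xi\,\partial_t\bar\Xi$. Its imaginary part is a total time derivative, and we obtain
\begin{equation}\label{finite}
|A_+(t)|^2=1+\frac12\sum\int d^3q\,\lambda f_0'(q)\,|\Xi|^2+O(k^{-2}\ln^2k).
\end{equation}

It remains to extract the resonance from \eqref{finite}. This is the standard computation of the momentum distribution of a WKB state. Fix $q$ and $t$, use $\ell$ as the integration variable in $\Xi$, and let $\lambda$ range over the whole real line. Put $G=ag/(v\Lambda)$ on the interval of integration and $G=0$ outside it. Plancherel's theorem gives, for every real $y$,
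\begin{equation}\label{planch}
\frac{k}{2\pi}\int d\lambda\,e^{-i\lambda y}|\Xi|^2
=\int d\ell\,G(\ell+y/k)\,G(\ell)\,e^{-ik[\ell_s(\ell+y/k)-\ell_s(\ell)]}
\ \longrightarrow\ \int d\ell\,G^2e^{-iyc_s/v}.
\end{equation}
By L\'evy's continuity theorem, the measure $k|\Xi|^2d\lambda/2\pi$ converges weakly to the image of $G^2d\ell$ under the map $\lambda=c_s/v$. This limit has no atom at $\lambda=1$: for a massive gas this is true for almost every $q$ by Fubini's theorem, and for a massless gas it is true by assumption. Hence
\begin{equation}
k\int_{-1}^1d\lambda\,\lambda\,|\Xi|^2\ \longrightarrow\ 2\pi\int_{t_0}^tdt'\,\frac{g^2}{aQv^2}\,\mathbf 1_{v>c_s}.
\end{equation}
By \eqref{planch} at $y=0$, the left side is bounded by $CE^2/v$. Condition \eqref{hyp} thus allows us to take the limit under the $q$ integral in \eqref{finite}. Using $q^2g^2/v^2=a^2H^2W^2$, we arrive at our first result:
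\begin{equation}\label{main}
|A_+(t)|=1-\int_{t_0}^t\Gamma\,dt'+o(1/k),
\end{equation}
where $\Gamma=0$ at times when $c_s\ge1$, and otherwise
\begin{equation}\label{rate}
\Gamma=\frac{\pi^2}{\alpha M^2\kappa}\sum\int_{E_*}^\infty dE\,\big(\xi E^2+\alpha_Bp^2\big)^2\Big(-\frac{\partial f_0}{\partial E}\Big),\qquad E_*=\frac{\mu}{\sqrt{1-c_s^2}} .
\end{equation}
Landau damping is thus the whole of the $1/k$ correction to the adiabatic law $|A_+|=1$. No expansion in the thermal velocity has been made. The mass of the scalar affects how large $k$ must be for \eqref{main} to be accurate, but it imposes no threshold.

For a strictly decreasing $f_0$, a massive gas gives $\Gamma>0$ if and only if $c_s<1$ and $(\xi,\alpha_B)\neq(0,0)$. For a general $f_0$, the integral in \eqref{rate} equals
\begin{equation}\label{parts}
W^2f_0\big|_{E_*}+4(\xi+\alpha_B)\int_{E_*}^\infty dE\,EWf_0 .
\end{equation}
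The function $(\xi+\alpha_B)W$ is non-decreasing in $E$, and $W(E_*)=(\xi+c_s^2\alpha_B)E_*^2$. It follows that, for $c_s<1$, the rate is non-negative for every isotropic medium if and only if
\begin{equation}
(\xi+\alpha_B)(\xi+c_s^2\alpha_B)\ge0 .
\end{equation}
When this inequality fails, an isotropic shell of massive particles just above $E_*$ amplifies the wave, without the beam used in \cite{Beam}.

Two cases can be evaluated explicitly. For a massless gas with density parameter $\Omega=\rho_{\rm gas}/(3M^2H^2)$, expression \eqref{parts} equals $(\xi+\alpha_B)^2\rho_{\rm gas}/\pi$, so that
\begin{equation}\label{massless}
\frac{\Gamma}{H}=3\pi\,\frac{(\xi+\alpha_B)^2}{\alpha}\,\Omega\,\frac{H}{\kappa},
\end{equation}
for every spectrum and every $c_s<1$. For a gas that has the J\"uttner form at the time considered, with number density $\mathcal N$, temperature $\Theta$ and $x=\mu/\Theta$, repeated integration by parts gives
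\begin{equation}\label{juttner}
\Gamma=\frac{\pi\mathcal N\,e^{-x/\sqrt{1-c_s^2}}}{4\alpha M^2\kappa\,\mu^2\Theta K_2(x)}\sum_{l=0}^4\Theta^l\,\frac{d^lW^2}{dE^l}\bigg|_{E_*}.
\end{equation}

The last formula provides a check. The coupling in \cite{MBM} is conformal, which corresponds to $\xi=-\alpha_B$, $W=-\alpha_B\mu^2$ and $\omega_0^2=\alpha_B^2\mathcal N\mu/(3\alpha M^2)$. Then \eqref{juttner} reduces to
\[
\Gamma=\frac{3\pi\omega_0^2\,x}{4\kappa K_2(x)}\,e^{-x/\sqrt{1-c_s^2}},
\]
which is the rate of \cite{MBM} for $\kappa\gg\omega_0$, with the phase velocity replaced by $c_s$.

\section{Damping beyond Horndeski theories}\label{sec3}
When $\alpha_H\ne0$, the potential $\Phi$ in \eqref{pot} contains the lapse $n$, which is larger than $H\chi$ by a factor of order $\kappa/H$. The response of the medium then enters at leading order and must be treated non-perturbatively. In this section all matter is collisionless, with $f_0'<0$ for $q>0$.

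We use the variables $\hat\chi=\kappa\chi$, $\hat n=(2\eta M^2\kappa^2u+\varrho)/Q$ and $\delta f$. As their squared norm we take the analog of the free energy of a plasma \cite{KO},
\begin{equation}\label{energy}
\mathcal E=Q|\hat n|^2+Z|\hat\chi|^2+\sum\int d^3p\,\frac{|\delta f|^2}{-\partial_Ef_0},
\end{equation}
with all coefficients evaluated at $t_0$. By \eqref{hyp} and the Cauchy--Schwarz inequality, the moments \eqref{moments} are bounded by $C\sqrt{\mathcal E}$. So are $\kappa^2u$ and $\kappa^2r$, and, by \eqref{e1}, $k(n-\hat n)$.

Let $\tau=\kappa(t_0)(t-t_0)$ and $\hat g=-\alpha_HE$. Equations \eqref{vlasov}, \eqref{cons} and \eqref{e1}--\eqref{pot} take the form
\begin{equation}\label{local}
\begin{aligned}
\partial_\tau\hat\chi&=-\eta\hat n,\\
Q\,\partial_\tau\hat n&=\eta Z\hat\chi-i\sum\int d^3p\;v\lambda\,\hat g\,\delta f,\\
\partial_\tau\delta f&=-iv\lambda\big(\delta f-\hat g\,\hat n\,\partial_Ef_0\big),
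\end{aligned}
\end{equation}
with coefficients frozen at $t_0$, up to a linear operator of norm $O((1+\tau)/k)$. The system \eqref{local} conserves $\mathcal E$, because the cross terms in $\partial_\tau\mathcal E$ cancel in pairs. Its evolution is therefore unitary, and it has no growing solutions. By Duhamel's formula, the exact solution differs from that of \eqref{local} by a relative error $O((1+\tau)^2/k)$. We may thus use \eqref{local} for $\tau\ll\sqrt{\kappa/H}$.

Consider a standing wave with $\hat n=1$, $\hat\chi=0$ and $\delta f=0$ at $\tau=0$. For $\mathrm{Im}\,V>0$, the Laplace transform of \eqref{local} gives
\begin{equation}\label{eps}
\int_0^\infty d\tau\,e^{iV\tau}\hat n=\frac{i}{\epsilon(V)},\qquad
\epsilon(V)=V-\frac{c_s^2}{V}+\int_{-1}^1ds\,\frac{s^2F(s)}{s-V},
\end{equation}
where
\begin{equation}
F(s)=\frac1Q\sum\int d^3p\,\hat g^2(-\partial_Ef_0)\,\delta(v\lambda-s)
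=\frac{2\pi}{Q}\sum\int_{\mu/\sqrt{1-s^2}}^\infty dE\,E^2\hat g^2(-\partial_Ef_0).
\end{equation}
The dispersion function $\epsilon$ depends on the phase velocity $V$ but not on $k$. In the cold limit $s^2F\to(\alpha_H^2\rho/Q)\,\delta(s)$, and its zeros $V^2=c_s^2+3\alpha_H^2\Omega/\alpha$ reproduce Eq.~(3.13) of \cite{KMM}.

By the spectral theorem, $\hat n(\tau)=\int e^{-is\tau}d\nu(s)$ for a probability measure $\nu$, and \eqref{eps} reads $1/\epsilon(V)=\int d\nu(s)/(V-s)$. On $0<|s|<1$ the function $F$ is positive and continuously differentiable. There $\epsilon$ has continuous non-zero boundary values, and
\begin{equation}\label{density}
d\nu=\frac{s^2F(s)}{|\epsilon(s+i0)|^2}\,ds .
\end{equation}
There is no atom at $s=0$, since $\mathrm{Im}\,\epsilon(iy)\ge c_s^2/y$ for $y>0$. For real $V>1$, the odd function $\epsilon$ is real and increases to $+\infty$. Hence $\nu$ has no mass in $|s|\ge1$ if $\epsilon(1^+)>0$, that is, if
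\begin{equation}\label{complete}
c_s^2+\int_{-1}^1ds\,\frac{s^2F(s)}{1-s^2}<1 .
\end{equation}
In this case $\nu$ is absolutely continuous, and $\hat n$ and $\hat\chi$ tend to zero by the Riemann--Lebesgue lemma. The wave is completely absorbed, and the number of periods needed for a given attenuation does not depend on $k$.

If the inequality is strictly reversed, $\epsilon$ has one pair of real zeros with $|V|>1$. Part of the wave then survives as an undamped mode, similar to zero sound. So \eqref{complete} marks the exact threshold, at any coupling strength. With massless particles the integral diverges and the undamped mode is always present, but we now show that its weight vanishes at weak coupling.

We follow the usual argument for a level coupled to a continuum \cite{Friedrichs}. Fix $c_s<1$, write $F=\delta\cdot F_1$ with $F_1$ fixed, and let $\delta\to0$. At $s=c_s+\delta\cdot y$ we have
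\[
\epsilon(s+i0)/\delta\to2y+I+i\pi c_s^2F_1(c_s),
\]
where $I$ is the principal value of $\int ds\,s^2F_1/(s-c_s)$. As a density in $y$, \eqref{density} therefore tends pointwise to a Lorentzian of half-width $\pi c_s^2F_1(c_s)/2$ and total weight $1/2$. The same holds near $s=-c_s$. The two Lorentzians exhaust the unit mass of $\nu$, so by Scheff\'e's lemma they approximate $\nu$ in total variation. Uniformly in $\tau\ge0$, the solution of \eqref{local} is then
\[
\hat n=e^{-\Gamma(t-t_0)}\cos\big[(c_s-\delta\cdot I/2)\tau\big]+o(1),
\]
with
\begin{equation}\label{rateH}
\Gamma=\frac\pi2c_s^2F(c_s)\,\kappa=\frac{\pi^2\alpha_H^2c_s^2\,\kappa}{\alpha M^2H^2}\sum\int_{E_*}^\infty dE\,E^4\Big(-\frac{\partial f_0}{\partial E}\Big).
\end{equation}
This is our second result. In particular, a massless gas contributes
\begin{equation}\label{masslessH}
\Gamma=3\pi\,\frac{\alpha_H^2c_s^2}{\alpha}\,\Omega\,\kappa .
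\end{equation}
The decay takes place within the range of validity of \eqref{local} when $\Gamma^2\gg\kappa H$, which always holds at sufficiently short wavelengths.

\section{Cosmological estimates}\label{sec4}
We first exhibit an exact solution that satisfies the assumptions of Section~\ref{sec2}. With $X=-\frac12\nabla_\mu\varphi\nabla^\mu\varphi$ and constant $M$, take
\begin{equation}
L=M^2\Big[\tfrac12\,{}^{(4)}\!R+X-U+\beta\ln X\,\Box\varphi\Big],\qquad U=U_0\,e^{-2\varphi/(5\beta)},
\end{equation}
where $U_0>0$ and $0<\beta^2<1/10$. This is a scaling model of the type introduced in \cite{Scaling}. The general expressions of \cite{KYY} give
\[
\rho_\varphi=M^2(X+U-6\beta H\dot\varphi),\qquad P_\varphi=M^2(X-U+2\beta\ddot\varphi),
\]
together with $\alpha_B=\beta\dot\varphi/H$, $\alpha_K=\dot\varphi^2/H^2$ and $\alpha_M=\alpha_T=0$.

Both $\rho_\varphi$ and $P_\varphi$ vanish for $a\propto t^{1/2}$, $\dot\varphi=10\beta H$ and $U=10\beta^2H^2$. The last two relations are compatible, since $U\propto a^{-4}$, and the scalar equation follows from the Bianchi identity. The standard radiation era is therefore an exact solution. From \eqref{defs},
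\begin{equation}
\xi=\alpha_B=10\beta^2,\qquad \alpha=100\beta^2(1+6\beta^2),\qquad c_s^2=\frac{1-10\beta^2}{5(1+6\beta^2)} .
\end{equation}
Let the radiation consist of a photon fluid and massless free-streaming neutrinos. The fluid is non-resonant, because $c_s^2<1/3$. Integrating \eqref{massless} with $aH^2=-\partial_t(aH)$, we find
\begin{equation}\label{absorb}
1-|A_+(t)|=\frac{12\pi\beta^2\,\Omega_\nu}{1+6\beta^2}\;\frac{(aH)_{t_0}-(aH)_t}{k}+o(1/k).
\end{equation}

For $\beta=1/5$ and $\Omega_\nu=0.41$ the first factor is $0.50$. As in \cite{MBM}, we treat the redshifts $3400<z<10^4$ as radiation dominated, so that $aH\simeq2.2\cdot10^{-6}(1+z)\,\text{Mpc}^{-1}$. At $k=0.5\,\text{Mpc}^{-1}$, the leading term of \eqref{absorb} over this interval is $1.4\cdot10^{-2}$. Since $c_sk/(aH)\simeq7$ initially, higher orders may still matter at this wavenumber.

For comparison, the model of \cite{MBM}, which has a different scalar background and medium, gave an absorption of $8.2\cdot10^{-4}$ at a tuned wavenumber and about $10^{-30}$ already at $k=0.05\,\text{Mpc}^{-1}$. The absorption \eqref{absorb} is not confined to a narrow band, and it requires no light dark matter particle.

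Beyond Horndeski the effect can be much larger. The microwave background today has $\Omega\simeq5.4\cdot10^{-5}$. As an illustration, take $\alpha_H^2/\alpha=10^{-2}$, $c_s^2=1/2$ and $\kappa=10^{-2}\,\text{s}^{-1}$, which corresponds to a frequency of about one millihertz. Equation \eqref{masslessH} gives
\[
\Gamma\simeq2.5\cdot10^{-8}\,\text{s}^{-1}\simeq10^{10}H_0,
\]
with $\kappa H_0/\Gamma^2\simeq3\cdot10^{-5}$. On the homogeneous background, the photons alone damp such a wave in about a year. Values of $\alpha_H$ this large are excluded by graviton decay if the theory remains valid at the frequencies of ground-based detectors \cite{Decay}, so the example refers to theories with a lower cutoff.

\section{Concluding remarks}\label{sec5}
Landau damping of scalar gravitational waves occurs on backgrounds that solve the field equations, with the gravitational response of the medium fully included. For a subluminal sound speed it requires no bound on the scalar mass, it is produced by massless as well as massive particles, and it is not exponentially suppressed inside the horizon. The comparison with the cosmological redshift, raised in \cite{MBM}, has a definite answer for sub-horizon modes: $\Gamma/H$ is proportional to $H/\kappa$ in Horndeski theories and to $\kappa/H$ beyond them.

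The analysis has some limits. In theories with $c_s=1$, such as $f(R)$ gravity, \eqref{main} shows that there is no absorption at order $1/k$. The exponentially small rate of \cite{MBM} lies within our remainder, and we neither confirm nor exclude it. The equations of Section~\ref{sec1} hold for Hubble-sized modes, but we have solved them only at short wavelengths. Finally, the treatment is linear, assumes a homogeneous background, and applies below the cutoff of the theory. Particle trapping and the screening of the scalar near dense objects would have to be included before these rates are applied to a specific astrophysical source.

\end{document}
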